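\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\res}{\restriction}
\newcommand{\bv}[1]{[\![#1]\!]}
\begin{document}

\begin{center}
{\LARGE\bf Saccharinity with ccc for the $\sigma$-ideal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

{\small Let $\Q$ be any of the ccc creature forcings $\Q^i_{\mathbf n}$ of Horowitz and Shelah. Without large cardinals, we construct a model of $ZF$ with an $\omega_1$-sequence of distinct reals in which the $\sigma$-ideal $I_{\Q,\aleph_0}$ is non-trivial and every set of reals is Borel modulo it. The earlier results needed the larger ideal $I_{\Q,\aleph_1}$, and Horowitz and Shelah asked whether $\aleph_0$ would do. The cardinal $\aleph_0$ is optimal. For $i\le 1$ we also show that adding countable choice for sets of reals makes this theory inconsistent.}

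\section*{1. Introduction}

\textbf{Background}

Starting from an inaccessible cardinal, Solovay [So] built a model of $ZF+DC$ in which all sets of reals are Lebesgue measurable and have the Baire property. Shelah [Sh176] showed that the inaccessible is needed for measure and is not needed for category. He also showed that, under $DC$, an $\omega_1$-sequence of distinct reals yields a non-measurable set. His model for category rests on the amalgamation of sweet forcing notions.

The same questions arise for every tree forcing $\Q$. Call a set of reals \emph{$\Q$-nowhere dense} if every condition has an extension with no branch in the set. Let $I_{\Q,\kappa}$ be the closure of these sets under unions of size at most $\kappa$. A set is \emph{$I_{\Q,\kappa}$-measurable} if it agrees with a Borel set modulo this ideal. The counterpart of the meagre and null ideals is $I_{\Q,\aleph_0}$.

\textbf{Saccharinity}

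Kellner and Shelah [KS] found a way to avoid amalgamation. They iterate a forcing with very few generic reals along a homogeneous linear order. Horowitz and Shelah [HS] carried this out for ccc forcings $\Q^i_{\mathbf n}$, where $\mathbf n$ is a tree with norms.

\textbf{Theorem} ([HS, Main conclusion 23]). For $i\in\{1,2\}$, every model of $ZFC+CH$ has an extension satisfying $ZF$ in which there is an $\omega_1$-sequence of distinct reals, $I_{\Q^i_{\mathbf n},\aleph_1}$ is non-trivial, and every set of reals is $I_{\Q^i_{\mathbf n},\aleph_1}$-measurable.

Two problems are posed in [HS]. The first asks for $DC$, and is answered by Shelah in [Sh1257], still for an ideal generated by unions of $\aleph_1$ null sets. The second asks whether $\aleph_1$ can be replaced by $\aleph_0$. Here Golshani, Horowitz and Shelah [GHS] obtained a lower bound. For $\Q=\Q^1_{\mathbf n}$, the theory $ZF+DC_{\omega_1}+$``all sets are $I_{\Q,\aleph_0}$-measurable'' yields an inner model with a measurable cardinal.

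\textbf{The results}

We answer the second problem positively, over the base theory used in [HS].

\textbf{Theorem A.} Let $V\models ZFC$ and let $\Q=\Q^i_{\mathbf n}$, where $\mathbf n\in\mathbf N$ and $i\in\{0,\frac12,1,2\}$. Some ccc extension of $V$ has a symmetric submodel $W\supseteq V$ in which:
\begin{enumerate}
\item[(a)] Every set of reals differs from an $F_\sigma$ set by a countable union of $\Q$-nowhere dense sets.
\item[(b)] $I_{\Q,\aleph_0}$ is non-trivial and closed under all well-ordered unions.
\item[(c)] There is an $\omega_1$-sequence of distinct reals.
\end{enumerate}

By (b), $I_{\Q,\aleph_0}=I_{\Q,\aleph_1}$ in $W$, so the measurability statement of [HS] holds there too. We do not assume $CH$, and $\mathbf n$ need not be special in the sense of [HS]. Finite unions cannot replace countable ones (Observation 10). For $i\le1$ the failure of choice is also necessary.

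\textbf{Theorem B.} Assume $ZF+AC_\omega(\mathbb R)$ and let $i\in\{0,\frac12,1\}$. If there is an $\omega_1$-sequence of distinct reals, then some set of reals is not $I_{\Q^i_{\mathbf n},\aleph_0}$-measurable.

Thus the theory considered in [GHS] for $\Q^1_{\mathbf n}$ is in fact inconsistent. We do not settle whether Theorem A can hold together with countable choice when $i=2$; see Section 9.

\textbf{The method and its sources}

The model is that of [HS], with the rationals as the index order. In [HS] the non-generic reals are discarded by covering them with the $\aleph_1$ null sets of the ground model. We sort them instead by the number of coordinates on which they depend, and show that each of the resulting countably many sets is nowhere dense. Given a condition, we make it avoid $n+1$ slaloms read off from $n+1$ different coordinates. A real depending on $n$ coordinates does not use one of these, and so it must be one of the generic reals if it avoids all the slaloms.

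The counting in Claim 13 is adapted from [HS, Claim 21]. Claim 7 is an instance of Brendle's notion of correctness [Br]. Dividing the reals into countably many small pieces according to supports goes back to the Feferman--Levy model (see [Je]). For Theorem B we use almost disjoint sets as {\L}ab\c{e}dzki and Repick\'y [LR] did for Hechler forcing. That idea was applied to regularity properties in [BL], and the additivity of the ideal is also the main tool of [GHS].

\textbf{Notation.} For a tree $p$, $\lim(p)$ is its set of branches and $p^{[\nu]}$ is its set of nodes comparable with $\nu$. Its trunk is $\tr(p)$, and $p^+=\{\nu\in p:\tr(p)\subseteq\nu\}$. Borel sets are always assumed to have codes. $AC_\omega(\mathbb R)$ is choice for countable families of non-empty sets of reals.

\section*{2. Norms and the forcing notions $\Q^i_{\mathbf n}$}

We recall the definitions from [HS] and collect the few properties that we need.

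\textbf{Definition 1.} A parameter $\mathbf n\in\mathbf N$ provides:
\begin{itemize}
\item a tree $T\subseteq\omega^{<\omega}$, in which $\nu$ has the finite set of successors $\suc(\nu)=\{\nu^\frown m:m<\lambda_\nu\}$;
\item for each $\nu\in T$, a number $\mu_\nu$ and a monotone function $\nor_\nu$ from the non-empty subsets of $\suc(\nu)$ to the non-negative reals.
\end{itemize}
Let $\prec$ order $T$ first by length and then lexicographically, and put $\Lambda_\nu=\prod_{\tau\prec\nu}\lambda_\tau$. We use only the following consequences of [HS, Definition 2], in which $r>0$.
\begin{enumerate}
\item[(N1)] $\max\{2^{\Lambda_\nu},(|\nu|+1)^2\}\le\mu_\nu\le\lambda_\nu$ and $\mu_\nu\le\nor_\nu(\suc(\nu))$.
\item[(N2)] The intersection of at most $\mu_\nu$ sets of norm $\ge r+1/\mu_\nu$ is non-empty and has norm $\ge r$.
\item[(N3)] A set of norm $\ge1$ has more than $\lambda_\nu/2$ elements.
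\item[(N4)] Deleting one point from a set of norm $\ge r+1/\mu_\nu$ leaves a set of norm $\ge r$.
\end{enumerate}
By (N1), $\mu_\nu\ge2$, and $\nu\prec\tau$ implies $\mu_\nu\le\mu_\tau$.

\textbf{Definition 2.} Let $p\subseteq T$ be a perfect tree, and let $\nor_p(\nu)=\nor_\nu(\suc(\nu)\cap p)$.
\begin{enumerate}
\item $p\in\Q^0_{\mathbf n}$ if $\nor_p\ge2-1/\mu_{\tr(p)}$ on $p^+$ and $\nor_p$ tends to infinity along every branch of $p$.
\item $p\in\Q^{1/2}_{\mathbf n}$ if $p\in\Q^0_{\mathbf n}$ and $\nor_p>2$ on $p^+$.
\item $p\in\Q^1_{\mathbf n}$ if $p\in\Q^0_{\mathbf n}$ and $\nor_p$ tends to infinity uniformly, that is, each set $\{\nu\in p:\nor_p(\nu)<k\}$ is finite.
\item $p\in\Q^2_{\mathbf n}$ if $\nor_p\ge1+1/(|\tr(p)|+1)$ on $p^+$.
\end{enumerate}
Smaller trees are stronger conditions.

Fix $\mathbf n$ and $i$, and write $\Q=\Q^i_{\mathbf n}$. In all four cases,
\begin{equation}\tag{$*$}
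\nor_p(\nu)\ge1+1/\mu_\nu\qquad\text{for }p\in\Q\text{ and }\nu\in p^+.
\end{equation}

A \emph{slalom} is a function $w$ on $T$ with $w(\nu)\subseteq\suc(\nu)$ and $|w(\nu)|\le\mu_\nu$. A branch $\rho$ \emph{avoids $w$ from $m$ on} if $\rho\res(n+1)\notin w(\rho\res n)$ for all $n\ge m$. It \emph{eventually avoids} $w$ if this holds for some $m$.

\textbf{Observation 3.} Let $i\le1$. Suppose that $r\subseteq T$ is a tree, that $\nor_r\ge1$ on $r^+$, and that $\nor_r$ tends to infinity along every branch, uniformly if $i=1$. Then $r^{[\nu]}\in\Q$ for some $\nu\in r^+$.

\textbf{Proof.} Some $\nu\in r^+$ has $\nor_r(\tau)>2$ for all $\tau\in r$ extending $\nu$. Otherwise we could build a branch along which the norm is infinitely often at most $2$. \hfill$\square$

\textbf{Claim 4.}
\begin{enumerate}
\item If $1\le k\le\mu_\nu$ and $p_0,\dots,p_{k-1}$ are conditions with $\nu\in\bigcap_jp_j^+$, then there is a condition $q\subseteq\bigcap_jp_j$ with $\nu\subseteq\tr(q)$.
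\item Conditions $p,q$ are compatible iff $p^+\cap q^+\ne\emptyset$. In particular, $\Q$ is ccc.
\item Let $w$ be a slalom and $\sigma\in T$, $|\sigma|\ge1$. The branches through $\sigma$ that avoid $w$ from $|\sigma|$ on are the branches of a condition with trunk $\sigma$. In particular, $T^{[\sigma]}\in\Q$.
\item If $p\in\Q$ and $\nu\in p^+$, then $\nu^\frown m\in p$ for some even $m$ and for some odd $m$.
\end{enumerate}

\textbf{Proof.} (1) Let $r=\bigcap_jp_j^{[\nu]}$. For $\tau\in r$ extending $\nu$, (N2) and $(*)$ give
\[
\nor_r(\tau)\ge\min_j\nor_{p_j}(\tau)-1/\mu_\tau\ge1.
\]
If $i\le1$, apply Observation 3. If $i=2$, then $\nor_r(\tau)\ge1+(|\nu|+1)^{-1}-(|\tau|+1)^{-2}$, so $r^{[\tau]}\in\Q$ for every long enough $\tau\in r$.

(2) The trunk of a common extension lies in $p^+\cap q^+$. The converse is (1).

(3) By (N1), (N4) and (N2), the set $\suc(\nu)\setminus w(\nu)$ has norm at least $\mu_\nu-2/\mu_\nu$. For $|\nu|\ge1$ this exceeds $3$, and it tends to infinity uniformly.

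(4) By $(*)$, (N4) and (N3), $\nu$ has more than $\lambda_\nu/2+1$ successors in $p$. \hfill$\square$

\textbf{Observation 5.} A generic filter determines a branch $\eta$ of $T$, the union of its trunks. By Claim 4(2), the filter consists of the ground model conditions $p$ with $\eta\in\lim(p)$.

Being a condition is $\Pi^1_1$ in $\mathbf n$, and compatibility of conditions is Borel. Hence predensity of a countable set of conditions is $\Pi^1_2$. Let $M\subseteq M'$ be transitive models of $ZFC$ with the same ordinals and with $\mathbf n\in M$. By Shoenfield's theorem and the ccc, a real that is $\Q$-generic over $M'$ is $\Q$-generic over $M$.

\section*{3. The iteration}

Let $L$ be the ordered set of rationals. The letters $u,v$ denote finite subsets of $L$, and $u<t$ means that all members of $u$ are below $t$. Let $\fix(u)$ be the group of order automorphisms of $L$ fixing $u$ pointwise.

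\textbf{Definition and claim 6.} There are a complete ccc Boolean algebra $\B$, complete subalgebras $\B_u$, and $\B_{\{t\}}$-names $\dot\eta_t$ $(t\in L)$ with the following properties. For a name $\dot p$ for a condition, write $\langle t,\dot p\rangle=\bv{\dot\eta_t\in\lim(\dot p)}$.
\begin{enumerate}
\item[(B1)] $\B_\emptyset=\{0,1\}$, $\B_u\subseteq\B_v$ for $u\subseteq v$, and $\bigcup_u\B_u$ is dense in $\B$.
\item[(B2)] If $u<t$, $0\ne b\in\B_u$ and $\dot p$ is a $\B_u$-name for a condition, then $b\wedge\langle t,\dot p\rangle\ne0$. These elements are dense in $\B_{u\cup\{t\}}$.
\item[(B3)] The order automorphisms $\pi$ of $L$ act on $\B$, with $\pi\dot\eta_t=\dot\eta_{\pi(t)}$ and $\pi[\B_u]=\B_{\pi[u]}$. Members of $\fix(u)$ act trivially on $\B_u$.
\end{enumerate}

\textbf{Proof.} Let $\B_u$ be the completion of the iteration of $\Q$ of length $|u|$, where each iterand is computed in the extension by the earlier ones. Label the generic reals by the members of $u$ in increasing order.

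Let $u\subseteq v$. By Observation 5 and induction on the coordinates, a generic sequence for $\B_v$ restricts to a generic sequence for $\B_u$. This gives a complete homomorphism $\B_u\to\B_v$. It is injective, again by induction, because a name for a condition remains one in the longer iteration. (For Suslin ccc forcings this argument is from [JS].)

These embeddings commute. Let $\B$ be the completion of their direct limit. Then (B1)--(B3) hold by construction. Each $\B_u$ is ccc and there are only countably many $u$, so $\B$ is ccc. \hfill$\square$

For $b\in\B$, let $h_u(b)$ be the least element of $\B_u$ above $b$. The map $h_u$ preserves suprema.

\textbf{Claim 7.} Let $u=v\cap v'$, $b\in\B_v$ and $b'\in\B_{v'}$. If $b\wedge b'=0$, then $h_u(b)\wedge h_u(b')=0$.

\textbf{Proof.} We use induction on $|v\cup v'|$, the empty case being trivial. Since $h_u$ preserves suprema, we may take $b$ and $b'$ from dense subsets of their algebras. Let $t=\max(v\cup v')$. By symmetry assume $t\in v$, and write $b=c\wedge\langle t,\dot p\rangle$ as in (B2).

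\emph{Case 1: $t\notin v'$.} Applying (B2) to $(v\cup v')\setminus\{t\}$, we get $c\wedge b'=0$. Now use the induction hypothesis for $v\setminus\{t\}$ and $v'$.

\emph{Case 2: $t\in v'$.} Write also $b'=c'\wedge\langle t,\dot p'\rangle$. For $\nu\in T$ put
\[
c_\nu=c\wedge\bv{\nu\in\dot p^+},\qquad c'_\nu=c'\wedge\bv{\nu\in(\dot p')^+}.
\]
The element $c_\nu\wedge c'_\nu$ forces that $\dot p$ and $\dot p'$ are compatible. If it were non-zero, (B2) would give $b\wedge b'\ne0$. So it is zero, and the induction hypothesis gives $a_\nu\in\B_{u\setminus\{t\}}$ with $c_\nu\le a_\nu$ and $c'_\nu\le\neg a_\nu$. Let
\[
a=\bv{\,a_{\dot\eta_t\res n}\in\dot G\text{ for all but finitely many }n\,}\in\B_u.
\]
Then $b\le a$ and $b'\le\neg a$, as required. \hfill$\square$

\textbf{Claim 8.} If $b\in\B$ is fixed by all members of $\fix(u)$, then $b\in\B_u$.

\textbf{Proof.} Let $c\le b$ and $c'\le\neg b$ belong to $\B_v$, where $v\supseteq u$. Choose $\pi\in\fix(u)$ with $\pi[v]\cap v=u$. Then $\pi c'\le\neg b$, so $h_u(c)\wedge h_u(\pi c')=0$ by Claim 7. Since $h_u(\pi c')=h_u(c')$, we get $h_u(c)\wedge c'=0$. Varying $c'$ gives $h_u(c)\le b$. Varying $c$ shows that $b$ is a supremum of elements of $\B_u$. \hfill$\square$

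\section*{4. The ideals derived from $\Q$}

\textbf{Definition 9} ([HS, Definition 18]).
\begin{enumerate}
\item A set $A\subseteq\omega^\omega$ is \emph{$\Q$-nowhere dense} if every $p\in\Q$ contains some $q\in\Q$ with $\lim(q)\cap A=\emptyset$. From now on we say simply \emph{nowhere dense}.
\item For an infinite well-ordered cardinal $\kappa$, $I_{\Q,\kappa}$ is the least family that contains the nowhere dense sets and is closed under unions of sequences of length at most $\kappa$.
\item \emph{$(\Q,\kappa)$-measurability holds} if $\lim(T)\notin I_{\Q,\kappa}$ and every set of reals is $I_{\Q,\kappa}$-measurable.
\end{enumerate}

A nowhere dense set is not required to lie in a Borel nowhere dense set. Under $AC_\omega(\mathbb R)$ it always does (Observation 16), but in our model this distinction matters.

The nowhere dense sets already form an ideal. It is too small for our purpose.

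\textbf{Observation 10} ($ZF$). Some set of reals does not agree with any Borel set modulo a nowhere dense set.

\textbf{Proof.} Take a perfect subset of $2^\omega$ whose members differ pairwise infinitely often. By Cantor's theorem it has a non-Borel subset. The closure $U$ of that subset under finite changes is not Borel either. Let
\[
A=\{\eta\in\lim(T):(\eta(n)\bmod2)_{n<\omega}\in U\}.
\]
For each $p\in\Q$, Claim 4(4) gives a continuous $f:2^\omega\to\lim(p)$ with $f(y)(n)\equiv y(n)\pmod2$ for $n\ge|\tr(p)|$. Then $f^{-1}[A]=U$. So $A$ agrees with no Borel set on $\lim(p)$. \hfill$\square$

\section*{5. Generic slaloms}

Each generic real carries a Cohen real ([HS, Claim 19]). We read it as a slalom.

\textbf{Definition 11.} Fix pairwise disjoint finite sets $K_\nu\subseteq\omega$ $(\nu\in T)$ and surjections $g_\nu$ from $2^{K_\nu}$ onto $\{a\subseteq\suc(\nu):|a|\le\mu_\nu\}$. For $\eta\in\lim(T)$, define the slalom $w_\eta$ by
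\[
w_\eta(\nu)=g_\nu\big((\eta(n)\bmod2)_{n\in K_\nu}\big).
\]

\textbf{Observation 12.} Let $p\in\Q$, and let $C\subseteq T$ be finite with $K_\nu\cap[0,|\tr(p)|)=\emptyset$ for all $\nu\in C$. Let $a$ be the restriction of a slalom to $C$. Then there is a condition $q\subseteq p$ such that $w_\eta\res C=a$ for every branch $\eta$ of $q$.

\textbf{Proof.} By Claim 4(4), some node of $p^+$ has the required parities on $\bigcup_{\nu\in C}K_\nu$. Apply Claim 4(1) to this node. \hfill$\square$

\section*{6. Reals that avoid a generic slalom}

A later generic $\eta_s$ eventually avoids the slalom of an earlier generic $\eta_t$. We show that no other real can do so unless it depends on the coordinate $t$.

\textbf{Claim 13.} Let $t\notin v$, and let $\dot\rho$ be a $\B_v$-name for a branch of $T$. It is forced that if $\dot\rho$ eventually avoids $w_{\dot\eta_t}$, then $\dot\rho=\dot\eta_s$ for some $s\in v$ with $s>t$.

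\textbf{Proof.} Let $v_0=\{s\in v:s<t\}$, and let $s_1<\dots<s_k$ be the other members of $v$. Suppose that the claim fails.

\emph{Step 1: a condition in normal form.} The Boolean value of the failure lies in $\B_{v\cup\{t\}}$. So there are $m\ge1$, nodes $\sigma_0,\dots,\sigma_k$ of length $m$ with $\sigma_j\ne\sigma_0$ for $j\ge1$, and a non-zero $b\in\B_{v\cup\{t\}}$ forcing
\[
\sigma_0\subseteq\dot\rho,\qquad\sigma_j\subseteq\dot\eta_{s_j}\ \ (1\le j\le k),\qquad\dot\rho\text{ avoids }w_{\dot\eta_t}\text{ from }m\text{ on}.
\]
Using (B2) from the last coordinate down to $t$, we may assume that
\[
b=c\wedge\langle t,\dot p_0\rangle\wedge\bigwedge_{j=1}^k\langle s_j,\dot p_j\rangle.
\]
Here $0\ne c\in\B_{v_0}$, and each $\dot p_j$ is a name over the earlier coordinates of $v\cup\{t\}$.

We may also assume that the trunk of each $\dot p_j$ is forced to be a fixed node $\tau_j$ of length at least $m$. For this, at each step we lengthen the trunk, strengthen the earlier part to decide it, and redefine the name as $T^{[\tau_j]}$ where that earlier part fails. Since $b\ne0$, we have $\sigma_j\subseteq\tau_j$ for $j\ge1$.

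\emph{Step 2: comparing scales.} Choose $\ell>\max_j|\tau_j|$ so large that every node $\nu$ of length $\ell$ satisfies $K_\nu\cap[0,|\tau_0|)=\emptyset$ and $\Lambda_\nu^k\le2^{\Lambda_\nu}$. Let $C$ be the set of nodes of length $\ell$ extending $\sigma_0$. Let $\mathcal A$ be the finite set of restrictions of slaloms to $C$.

For $1\le j\le k$, let $C_j$ be the set of nodes extending $\tau_j$ that have length $\ell+1$ if $\sigma_j<_{\rm lex}\sigma_0$, and length $\ell$ otherwise. In both cases, for $\tau\in C_j$ with immediate predecessor $\tau^-$, we have
\[
\tau^-\prec\nu\prec\tau\qquad\text{for all }\nu\in C.
\]
A sum of integers $\ge2$ is at most their product. Hence $|C_j|\le\Lambda_\nu$ for $\nu\in C$, and $\sum_{\nu\in C}\lambda_\nu\le\Lambda_\tau$ for $\tau\in C_j$. By (N1),
\begin{align}
&\prod_{j=1}^k|C_j|\le\mu_\nu&&\text{for all }\nu\in C,\tag{1}\\
&|\mathcal A|\le2^{\sum_{\nu\in C}\lambda_\nu}\le\mu_\tau&&\text{for all }\tau\in C_1\cup\dots\cup C_k.\tag{2}
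\end{align}

\emph{Step 3: copying the coordinate $t$.} Choose distinct points $t_a$ $(a\in\mathcal A)$ in the interval of $L\setminus v$ that contains $t$. Choose $\pi_a\in\fix(v)$ with $\pi_a(t)=t_a$. The map $\pi_a$ fixes $c$, $\dot p_0$ and $\dot\rho$. For $j\ge1$ put $\dot p^a_j=\pi_a\dot p_j$.

By Observation 12 there is a $\B_{v_0}$-name $\dot p^a_0$ for a condition inside $\dot p_0$ all of whose branches $\eta$ satisfy $w_\eta\res C=a$. For $\mathcal E\subseteq\mathcal A$ and $j\le k$, put
\[
e(j,\mathcal E)=c\wedge\bigwedge_{a\in\mathcal A}\langle t_a,\dot p^a_0\rangle\wedge\bigwedge_{a\in\mathcal E}\ \bigwedge_{l=1}^j\langle s_l,\dot p^a_l\rangle.
\]
We show by induction on $j$ that $\mathcal A$ can be partitioned into at most $\prod_{l=1}^j|C_l|$ classes $\mathcal E$, each with $e(j,\mathcal E)\ne0$.

For $j=0$, apply (B2) at the points $t_a$ in increasing order.

Now let $j\ge1$, and let $\mathcal E$ be a class from stage $j-1$. Put
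\[
u=v_0\cup\{t_a:a\in\mathcal A\}\cup\{s_1,\dots,s_{j-1}\}.
\]
Then $u<s_j$, $e(j-1,\mathcal E)\in\B_u$, and each $\dot p^a_j$ is a $\B_u$-name. Choose a non-zero $e'\le e(j-1,\mathcal E)$ in $\B_u$ and nodes $\tau(a)\in C_j$ such that $e'$ forces $\tau(a)\in\dot p^a_j$ for all $a\in\mathcal E$. Split $\mathcal E$ according to the value of $\tau(a)$.

Let $\mathcal E'$ be one of the pieces. By (2) and Claim 4(1), $e'$ forces that the conditions $\dot p^a_j$ $(a\in\mathcal E')$ have a common extension. So $e(j,\mathcal E')\ne0$ by (B2). This completes the induction.

\emph{Step 4: one class covers everything.} Consider the partition for $j=k$. We claim that some class $\mathcal E$ satisfies
\begin{equation}\tag{3}
\bigcup_{a\in\mathcal E}a(\nu)=\suc(\nu)\qquad\text{for all }\nu\in C.
\end{equation}
Otherwise, choose for each class $\mathcal E$ a node $\nu_{\mathcal E}\in C$ and a successor $\xi_{\mathcal E}$ of it lying in no $a(\nu_{\mathcal E})$ with $a\in\mathcal E$. Define $a^*(\nu)=\{\xi_{\mathcal E}:\nu_{\mathcal E}=\nu\}$ for $\nu\in C$. By (1), $a^*\in\mathcal A$. But $a^*$ belongs to no class, a contradiction.

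Take $\mathcal E$ as in (3). For each $a\in\mathcal E$ we have $e(k,\mathcal E)\le\pi_ab$, and $e(k,\mathcal E)$ forces $w_{\dot\eta_{t_a}}\res C=a$. So this non-zero element forces that $\dot\rho\res\ell\in C$ and that
\[
\dot\rho\res(\ell+1)\notin a(\dot\rho\res\ell)\qquad\text{for all }a\in\mathcal E.
\]
This contradicts (3). \hfill$\square$

\section*{7. The main measurability claim}

Let $G\subseteq\B$ be generic over $V$, and let $\eta_t$ be the value of $\dot\eta_t$. A name has \emph{support} $u$ if it is fixed by $\fix(u)$. Let $W$ consist of the values of the names that hereditarily have finite support. This is a symmetric extension, so $W\models ZF$ and $V\subseteq W\subseteq V[G]$ (see [Je, Chapter 5]).

Each model $V_u=V[G\cap\B_u]$ is contained in $W$. Put
\[
X_t=\{\eta_s:s>t\}.
\]
The obvious name for $X_t$ has support $\{t\}$, and the obvious name for $\{X_t:t\in L\}$ has empty support. So in $W$ we can form the ideal
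\[
J=\{A\subseteq\omega^\omega:A\cap X_t=\emptyset\text{ for some }t\in L\}.
\]

\textbf{Main conclusion 14.} The following hold in $W$.
\begin{enumerate}
\item[(a)] Every member of $J$ is a countable union of nowhere dense sets.
\item[(b)] For every ordinal $\kappa$ and every sequence $(A_\alpha:\alpha<\kappa)$ of sets of reals, there are $Z\in J$ and a sequence $(D_\alpha:\alpha<\kappa)$ of countable sets of conditions such that
\[
A_\alpha\,\triangle\bigcup_{p\in D_\alpha}\lim(p)\subseteq Z\qquad\text{for all }\alpha<\kappa.
\]
\item[(c)] $I_{\Q,\kappa}=J$ for every infinite well-ordered cardinal $\kappa$. No set $\lim(p)$ with $p\in\Q$ belongs to $J$.
\item[(d)] The well-ordered cardinals are the cardinals of $V$, and there is a $(2^{\aleph_0})^V$-sequence of distinct reals.
\end{enumerate}
In particular, $(\Q,\aleph_0)$-measurability holds in $W$.

\textbf{Proof.} We begin with two facts.

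$(\alpha)$ \emph{Every real of $W$ belongs to some $V_u$.} If $\dot x$ has support $u$, then each value $\bv{\dot x(n)=m}$ lies in $\B_u$ by Claim 8.

$(\beta)$ \emph{For every condition $p\in W$ and every $t$, $\lim(p)\cap X_t\ne\emptyset$.} By $(\alpha)$, $p$ is the value of a $\B_u$-name $\dot p$ for a condition. Given $0\ne b\in\B_v$, choose $s>t$ above $u\cup v$. Then $b\wedge\langle s,\dot p\rangle\ne0$ by (B2). So $(\beta)$ follows by density.

\emph{Clause (a).} Let $R_n$ be the set of reals that lie in some $V_v$ with $|v|\le n$. The canonical $\B_v$-names for reals, as $v$ ranges over the sets of size at most $n$, are permuted by the automorphisms of $L$. Hence the sequence $(R_n:n<\omega)$ belongs to $W$. By $(\alpha)$, its union is the set of all reals of $W$. It therefore suffices to show that $R_n\setminus X_t$ is nowhere dense in $W$, for all $n$ and $t$.

Let $p\in W$ be a condition, and choose $t<t_0<\dots<t_n$. Choose $\sigma\in p^+$ with $|\sigma|\ge1$ and $\mu_\sigma\ge n+2$. Work in a model $V_u$ containing $p$ and $\eta_{t_0},\dots,\eta_{t_n}$. For each $j\le n$, Claim 4(3) gives a condition with trunk $\sigma$ whose branches avoid $w_{\eta_{t_j}}$ from $|\sigma|$ on. By Claim 4(1), these $n+1$ conditions and $p$ have a common extension $q\in V_u\subseteq W$.

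Suppose $\rho\in\lim(q)\cap R_n$, say $\rho\in V_v$ with $|v|\le n$. Some $t_j$ is not in $v$, and $\rho$ eventually avoids $w_{\eta_{t_j}}$. By Claim 13, $\rho=\eta_s$ for some $s>t_j$. So $\rho\in X_t$. Thus $\lim(q)$ is disjoint from $R_n\setminus X_t$.

\emph{Clause (b).} Let $\dot A$ be a name for the sequence, with support $u\ne\emptyset$. Put $t=\max u$ and fix $s>t$. By Claim 8, $\bv{\dot\eta_s\in\dot A(\check\alpha)}\in\B_{u\cup\{s\}}$ for each $\alpha$. By (B2) and the ccc, we can choose in $V$ elements $c_{\alpha,n}\in\B_u$ (possibly zero) and $\B_u$-names $\dot p_{\alpha,n}$ for conditions such that
\[
\bv{\dot\eta_s\in\dot A(\check\alpha)}=\bigvee_{n<\omega}\big(c_{\alpha,n}\wedge\langle s,\dot p_{\alpha,n}\rangle\big).
\]
A member of $\fix(u)$ can move $s$ to any other point above $t$. So the same equality, with the same $c_{\alpha,n}$ and $\dot p_{\alpha,n}$, holds for every $s>t$.

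Let $D_\alpha$ be the set of values of those $\dot p_{\alpha,n}$ for which $c_{\alpha,n}\in G$. The sequence $(D_\alpha:\alpha<\kappa)$ belongs to $V_u$, and
\begin{equation}\tag{4}
A_\alpha\cap X_t=X_t\cap\bigcup_{p\in D_\alpha}\lim(p).
\end{equation}
Take $Z=\omega^\omega\setminus X_t$.

\emph{Clause (c).} Let $(A_\alpha:\alpha<\kappa)\in W$ be a sequence each of whose terms is nowhere dense or in $J$. Take $t$ and $D_\alpha$ as in (4).

We claim that every $D_\alpha$ is empty. Suppose $p\in D_\alpha$. In either case there are a condition $q\subseteq p$ in $W$ and $t'\ge t$ such that $\lim(q)\cap X_{t'}$ is disjoint from $A_\alpha$. But $\lim(q)\cap X_{t'}$ is non-empty by $(\beta)$, and it is contained in $A_\alpha$ by (4). This is a contradiction.

So $\bigcup_\alpha A_\alpha$ is disjoint from $X_t$. Hence $J$ contains the nowhere dense sets and is closed under well-ordered unions. Together with (a), this gives
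\[
J\subseteq I_{\Q,\aleph_0}\subseteq I_{\Q,\kappa}\subseteq J.
\]
The second assertion of (c) is $(\beta)$.

\emph{Clause (d).} We have $V\subseteq W\subseteq V[G]$, and $\B$ is ccc. \hfill$\square$

This proves Theorem A.

\textbf{Corollary 15.} For each $i\in\{0,\frac12,1,2\}$, $ZFC$ is equiconsistent with $ZF$ together with the following statement: there is an $\omega_1$-sequence of distinct reals, and $(\Q^i_{\mathbf n},\aleph_0)$-measurability holds. Here $\mathbf n$ may be any constructible parameter, such as the one in [HS, Observation 4A].

By first enlarging the continuum of $V$, we can make the sequence of distinct reals as long as we wish.

\section*{8. The role of countable choice}

Throughout this section we assume $ZF+AC_\omega(\mathbb R)$ and write $I=I_{\Q,\aleph_0}$. For a sequence $\bar D=(D_n:n<\omega)$ of countable predense subsets of $\Q$, put
\[
Z(\bar D)=\omega^\omega\setminus\bigcap_n\bigcup_{p\in D_n}\lim(p).
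\]

\textbf{Observation 16.} Every nowhere dense set lies in a Borel nowhere dense set, and $I$ consists of the subsets of the sets $Z(\bar D)$.

\textbf{Proof.} If $D$ is predense, the complement of $\bigcup_{p\in D}\lim(p)$ is nowhere dense. Hence $Z(\bar D)\in I$.

Conversely, let $A$ be nowhere dense. For each node that is the trunk of a condition with no branch in $A$, choose one such condition. By Claim 4(2), the chosen conditions form a countable predense set. Finally, by $AC_\omega(\mathbb R)$, the family of subsets of the sets $Z(\bar D)$ is closed under countable unions. \hfill$\square$

\textbf{Claim 17.} Let $i$ be arbitrary. Suppose that $(\Q,\aleph_0)$-measurability holds and that $(x_\alpha:\alpha<\omega_1)$ is a sequence of distinct members of $2^\omega$. Then $I$ is closed under unions of length $\omega_1$.

\textbf{Proof.} By Observation 16, every set outside $I$ contains a Borel set outside $I$. Such a Borel set is uncountable, so it contains a perfect set. It follows that there is no Bernstein set, and hence the reals cannot be well-ordered.

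Suppose that $A_\alpha\in I$ for $\alpha<\omega_1$ but $A=\bigcup_\alpha A_\alpha\notin I$. For $\eta\in A$ let $F(\eta)=x_\alpha$, where $\alpha$ is least with $\eta\in A_\alpha$. The set $A$ and the sets $\{\eta\in A:F(\eta)(n)=1\}$ are measurable. So there is a Borel set $B\subseteq A$, $B\notin I$, on which $F$ is a Borel function.

The image $F[B]$ is analytic and well-orderable. It therefore contains no perfect set, and is countable. But then countably many of the $A_\alpha$ cover $B$, a contradiction. \hfill$\square$

\textbf{Claim 18.} Let $i\le1$. There is a family $(E_x:x\in2^\omega)$ of nowhere dense subsets of $\lim(T)$ such that each member of $I$ contains $E_x$ for only countably many $x$.

\textbf{Proof.} \emph{Step 1: the sets $E_x$.} For $\nu\in T$ and $j\ge2$, let $Y(\nu,j)$ be maximal among the non-empty subsets of $\suc(\nu)$ of norm less than $j+1$. It exists because singletons have norm less than $1$, by (N3). By (N4) and monotonicity:
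\begin{enumerate}
\item[(i)] either $Y(\nu,j)=\suc(\nu)$ or $\nor_\nu(Y(\nu,j))\ge j$;
\item[(ii)] no set of norm at least $j+1$ is contained in $Y(\nu,j)$.
\end{enumerate}

Let $\eta$ be a node or a branch of $T$, and put $m_1(\eta)=0$. For $j\ge2$, let $m_j(\eta)$ be the least $n>m_{j-1}(\eta)$, if there is one, such that $n<|\eta|$ and $\eta\res(n+1)\notin Y(\eta\res n,j)$. The numbers $m_j(\eta)$ with $j\ge2$ are the \emph{marks} of $\eta$.

The \emph{phase} of a node $\nu$ with $|\nu|\ge1$ is the least $j\ge2$ for which $m_j(\nu)$ is undefined. If $\nu$ has phase $j$, then its successors in $Y(\nu,j)$ have the same marks as $\nu$. Its other successors have the one additional mark $|\nu|$.

Enumerate $2^{<\omega}$ without repetition as $(\xi_n:n<\omega)$. Put
\[
S_x=\{n:\xi_n\subseteq x\},\qquad E_x=\{\eta\in\lim(T):\text{no mark of }\eta\text{ lies in }S_x\}.
\]

We check that $E_x$ is nowhere dense. Let $p\in\Q$. We may assume that $|\tr(p)|\ge1$; let $j$ be the phase of $\tr(p)$. By (i) and (N3), every $\nu\in p^+$ has a successor in $p\cap Y(\nu,j)$. So $p$ has a branch $\eta$ with no marks beyond those of $\tr(p)$.

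Since $S_x$ is infinite, there is $n\in S_x$ with $n\ge|\tr(p)|$ and $\nor_p(\eta\res n)\ge j+1$. By (ii), some successor of $\eta\res n$ in $p$ has the mark $n$. A condition inside $p$ whose trunk extends this successor has no branch in $E_x$.

\emph{Step 2: meeting one dense set.} Let $p\in\Q$ with $|\tr(p)|\ge1$. Call a mark of a node of $p^+$ \emph{new} if it is not a mark of $\tr(p)$. Suppose that $U\subseteq p^+$ meets $q^+$ for every condition $q\subseteq p$. We show:

$(\dagger)$ For all but countably many $x$, some $\nu\in U$ has no new mark in $S_x$.

The set of exceptions is the closed set
\[
C=\bigcap_{\nu\in U}\ \bigcup\{[\xi_n]:n\text{ is a new mark of }\nu\},
\]
where $[\xi]=\{x\in2^\omega:\xi\subseteq x\}$. Suppose that $C$ is uncountable. Then it carries a non-atomic Borel probability measure $\theta$, and $\theta([\xi_n])\to0$. Choose $f(j)$ such that $\theta([\xi_n])\le2^{-j}$ for all $n>f(j)$.

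Let $r$ be the subtree of $p$ obtained by requiring every new mark $m_j$ to exceed $f(j)$. Consider a node $\nu\in r\cap p^+$ of phase $j$.
\begin{itemize}
\item If $|\nu|>f(j)$, then $\nor_r(\nu)=\nor_p(\nu)$.
\item If $|\nu|\le f(j)$, then the successors of $\nu$ in $r$ are those in $p\cap Y(\nu,j)$. By (i), (N2) and $(*)$,
\[
\nor_r(\nu)\ge\min\{\nor_p(\nu),j\}-1/\mu_\nu\ge1.
\]
\end{itemize}
For each $j$, the second case occurs at only finitely many nodes. So $\nor_r$ tends to infinity along every branch, and does so uniformly if $\nor_p$ does. By Observation 3, $r$ contains a condition $q$.

Take $\nu\in U\cap q^+$. The sets $[\xi_n]$, for $n$ a new mark of $\nu$, cover $C$. Their total measure is at most $\sum_{j\ge2}2^{-j}=\frac12$. This contradiction proves $(\dagger)$.

\emph{Step 3: escaping a member of $I$.} By Observation 16 it suffices to consider a set $Z(\bar D)$. There is a countable family $\mathcal P$ of conditions inside $p_0=T^{[\langle0\rangle]}$, with $p_0\in\mathcal P$, that has the following property. Whenever $p\in\mathcal P$, $n<\omega$, and some condition with trunk $\nu$ lies inside both $p$ and a member of $D_n$, then some such condition belongs to $\mathcal P$. To get $\mathcal P$, construct it in the sets constructible from a real coding $\mathbf n$ and $\bar D$, and use Shoenfield's theorem.

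For $p\in\mathcal P$ and $n<\omega$, let $U(p,n)$ be the set of these trunks $\nu$ that have length greater than $n$. Since $D_n$ is predense, $U(p,n)$ meets $q^+$ for every condition $q\subseteq p$. For all but countably many $x$, the conclusion of $(\dagger)$ holds for every pair $(p,U(p,n))$.

Fix such an $x$ and an enumeration of $\mathcal P$. The trunk of $p_0$ has no marks. So we can recursively choose $p_0\supseteq p_1\supseteq\cdots$ in $\mathcal P$ such that $p_{n+1}$ lies inside a member of $D_n$, and its trunk is longer than $n$ and has no mark in $S_x$. The union of the trunks belongs to $E_x\setminus Z(\bar D)$. \hfill$\square$

\textbf{Proof of Theorem B.} By Claim 18, $\lim(T)\notin I$. Suppose that all sets of reals are $I$-measurable and that $(x_\alpha:\alpha<\omega_1)$ is a sequence of distinct members of $2^\omega$. By Claim 17, $\bigcup_\alpha E_{x_\alpha}\in I$. This contradicts Claim 18. \hfill$\square$

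Thus for $i\le1$, countable choice and $(\Q,\aleph_0)$-measurability together imply that $\omega_1$ is regular and that only countably many reals are constructible from any given real. So $\omega_1$ is inaccessible in the constructible universe. By Corollary 15, no large cardinal is needed in the absence of countable choice.

\section*{9. Open questions}

Theorems A and B settle the problem for $i\le1$, both with and without countable choice. For $i=2$ we have settled it only without countable choice. Indeed, $AC_\omega(\mathbb R)$ fails in $W$: the set $X_t$ lies outside the ideal but contains no perfect set, since it is countable in $V[G]$.

\textbf{Problem 1.} Is $ZF+DC+(\Q^2_{\mathbf n},\aleph_0)$-measurability consistent with an $\omega_1$-sequence of distinct reals?

The proof of Claim 18 uses the fact that the norms tend to infinity, so it does not apply. On the other hand, Claim 17 holds for $i=2$. It shows that a model for Problem 1 must contain a perfect set of generic reals over the sets constructible from $\mathbf n$ and any given real. Such a model would be very different from those in which the coordinates of the iteration are the only generics.

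In [Sh1257] the ideals are generated by Borel null sets. Our proof gives no Borel covers for the sets $R_n\setminus X_t$, which leaves the following question.

\textbf{Problem 2.} Does Corollary 15 remain true for the $\sigma$-ideal generated by the Borel nowhere dense sets?

\section*{10. References}

[Br] J. Brendle, Templates and iterations, Luminy 2002 lecture notes, RIMS K\^oky\^uroku 1423 (2005), 1--12.

[BL] J. Brendle and B. L\"owe, Solovay-type characterizations for forcing-algebras, J. Symbolic Logic 64 (1999), 1307--1323.

[GHS] M. Golshani, H. Horowitz and S. Shelah, On the classification of definable ccc forcing notions, arXiv:1610.07553.

[HS] H. Horowitz and S. Shelah, Saccharinity with ccc, arXiv:1610.02706. Numbering refers to the version of May 26, 2025.

[Je] T. Jech, The Axiom of Choice, North-Holland, 1973.

[JS] H. Judah and S. Shelah, Souslin forcing, J. Symbolic Logic 53 (1988), 1188--1207.

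[KS] J. Kellner and S. Shelah, Saccharinity, J. Symbolic Logic 76 (2011), 1153--1183.

[LR] G. {\L}ab\c{e}dzki and M. Repick\'y, Hechler reals, J. Symbolic Logic 60 (1995), 444--458.

[Sh176] S. Shelah, Can you take Solovay's inaccessible away?, Israel J. Math. 48 (1984), 1--47.

[Sh1257] S. Shelah, Homogeneous forcing, arXiv:2603.17949.

[So] R. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92 (1970), 1--56.

\end{document}
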